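# Adaptive confidence sets under mean-shift contamination in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In large-scale inference, the centre of a Gaussian sample must be located although an unknown fraction $\epsilon$ of the observations have arbitrarily shifted means. A confidence set should then be valid whatever $\epsilon$ is, and should shrink when $\epsilon$ is small. We determine the optimal diameter of such sets from $n$ observations in any dimension $d\lesssim n$. With known noise level $\sigma$, it is of order $\sigma[(d/n)^{1/4}+\{\epsilon/\log(e+n\epsilon^2)\}^{1/2}]$, so that dimension and contamination act separately. An unknown noise level adds a term, found here up to constants, that decreases with $d$. On clean data the optimal diameter is then of order $\sigma\{(d/n)^{1/4}+(nd^2)^{-1/8}\}$, which is smallest at $d\asymp n^{1/4}$. Both rates are attained by a ball computed in polynomial time. We also obtain a rate-optimal adaptive interval for the noise variance.

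## 1 Introduction

Suppose that $X_1,\ldots,X_n\in\mathbb R^d$ follow the mean-shift model
$$X_i=\theta+\gamma_i+\sigma Z_i,\qquad \mathrm{pr}(\gamma_i\ne0)\le\epsilon, \tag{1}$$
where the $Z_i$ are $N(0,I_d)$, the shifts $\gamma_i$ have a common arbitrary law, and all these variables are independent. This is the multivariate form of the two-groups model of Efron (2004), with $\theta$ and $\sigma$ describing the empirical null. It is also the additive description of outliers used in robust regression (She and Owen, 2011).

Point estimation in (1) has been studied at length. Since the outliers carry the same Gaussian noise as the other observations, $\theta$ can be estimated consistently even when $\epsilon$ is a constant. See Jin and Cai (2007), Carpentier et al. (2021) and Kotekal and Gao (2025) for $d=1$, and Diakonikolas et al. (2025) for a polynomial-time estimator in general dimension.

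Inference is harder, because $\epsilon$ is rarely known. One usually has only a loose bound $\epsilon_0$, and a confidence set calibrated to $\epsilon_0$ is needlessly large on good data. Luo and Gao (2024) studied how far a set can adapt to $\epsilon$ in the model of Huber (1964), where the outliers are unrestricted. Diakonikolas et al. (2026) solved the high-dimensional version: the optimal diameter is of order $\{\log(n/d)\}^{-1/2}+\{\log(1/\epsilon)\}^{-1/2}$. Their sets apply to (1), but shrink only logarithmically even when there are no outliers.

For $d=1$, Wang et al. (2026) showed that model (1) allows polynomial rates. They found the optimal length $\sigma[n^{-1/4}+\{\epsilon/\log(e+n\epsilon^2)\}^{1/2}]$ for known $\sigma$, and a lower bound of order $\sigma n^{-1/8}$ for unknown $\sigma$. To our knowledge the multivariate problem has remained open in both cases. Maleki et al. (2026, §3.4.2) list high-dimensional estimation and inference under such structured contamination among the open directions of the field.

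We solve this problem. Put
$$L=\log(e+n\epsilon^2),\qquad D(N)=N\{d\,(d\wedge N)\}^{1/2},$$
$$\rho(\epsilon)=\Big(\frac dn\Big)^{1/2}+\frac\epsilon L,\qquad \tau(\epsilon)=\frac{(\epsilon+n^{-1/2})^{1/2}}{D(L)}. \tag{2}$$
The optimal squared diameter is of order $\sigma^2\rho(\epsilon)$ when $\sigma$ is known, and $\sigma^2\{\rho(\epsilon)+\tau(\epsilon)\}$ when it is not. Section 2 constructs the confidence ball. Section 3 gives its finite-sample guarantees and the matching lower bounds, and Section 4 discusses computation. All proofs are in the Appendix.

Throughout, $\alpha\in(0,1/4)$ and $\epsilon_0\in(0,1/2)$ are fixed. The constants $c,C>0$, and those hidden in $\lesssim$ and $\asymp$, depend only on these two numbers. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\lambda_j(\cdot)$ for the $j$th largest eigenvalue. The projection onto a subspace $V$ is $P_V$, and $V\ominus V'$ is the orthogonal complement of $V'$ in $V$. Let $\mathcal P(\epsilon)$ be the class of laws (1), with $\sigma$ fixed or arbitrary according to whether it is known.

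**Definition 1 (Honest set).** A possibly randomized set $\hat C$ is honest if $\mathrm{pr}(\theta\in\hat C)\ge1-\alpha$ under every law in $\mathcal P(\epsilon_0)$. Honest sets for $\sigma^2$ are defined in the same way.

**Definition 2 (Optimal diameter).** For $0\le\epsilon\le\epsilon_0$, let $r^*(\epsilon)$ be the infimum of the numbers $r$ for which some honest set satisfies $\mathrm{pr}(\operatorname{diam}\hat C>\sigma r)\le\alpha$ under every law in $\mathcal P(\epsilon)$.

## 2 Adaptive Confidence Balls

### 2.1 Motivation

Data known to be clean give a confidence ball of diameter of order $\sigma(d/n)^{1/2}$. The mere possibility of shifts rules this out.

**Theorem 1.** *Let $\sigma=1$ be known and $d\le n$. Under $N(0,I_d)$, every honest set has diameter at least $c(d/n)^{1/4}$ with probability greater than $\alpha$.*

To approach this limit, we use the fact that the law of the shifted mean has a heavy atom at $\theta$. For every nonnegative function $f$,
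$$(1-\epsilon_0)f(\theta)\le E f(\theta+\gamma_1). \tag{3}$$
An estimate of the right-hand side therefore gives a constraint on $\theta$ that is valid without knowledge of $\epsilon$. If $f$ is bounded and nearly vanishes at $\theta$, the constraint becomes tight when $\epsilon$ is small.

One could apply (3) along every direction of a net on the sphere. This takes exponential time, and the union bound in effect replaces $n$ by $n/d$. It also ignores that all coordinates share one noise level. We instead isolate the few directions in which the shifts matter, and use a net only there.

### 2.2 The certification framework

For an integer $N\ge1$, define a polynomial $F_N$ of degree $N$ and a redescending weight $w_N$ by
$$F_N(\cos^2\vartheta)=\cos^2\vartheta\Big(\frac{\sin N\vartheta}{N\sin\vartheta}\Big)^2,\qquad w_N(u)=F_N(e^{-u/N^2})\quad(u\ge0).$$
The weight is a linear combination of exponentials, whose Gaussian noise can be removed exactly. For $x\in\mathbb R^k$, $0\le\zeta\le1/2$ and $z=\zeta/(1-\zeta)$, put
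$$h_\zeta(x)=(1+z)^{k/2}e^{-z\|x\|^2/2},\qquad H_\zeta(x)=h_\zeta(x)\{(1+z)^2xx^{T}-(1+z)I\}.$$
If $X\sim N(\mu,I_k)$, then
$$Eh_\zeta(X)=e^{-\zeta\|\mu\|^2/2},\qquad EH_\zeta(X)=e^{-\zeta\|\mu\|^2/2}\mu\mu^{T}. \tag{4}$$

The construction involves constants $A,c_0,K,T,\kappa$, fixed in Section 4. Let
$$\eta_N=Ae^{6N}n^{-1/2},\quad \bar\eta=A(d/n)^{1/2},\quad N_1=\lfloor c_0(\log n)/24\rfloor,\quad N_2=\lceil(\log n)/24\rceil .$$
Each of the six steps below uses its own batch of $\lfloor n/6\rfloor$ observations. Steps 4–6 are carried out for every $1\le N\le N_1$.

*Step 1: a lower bound for the noise level.* If $\sigma$ is known, put $\hat s=\sigma$. Otherwise form $Y_i=(X_{2i-1}-X_{2i})/\sqrt2$, and let
$$g_N(x)=1-w_N\{D(N)\|x\|^2/(8d)\},\qquad \pi_0=1-(1-\epsilon_0)^2.$$
For $l=1,2$, expand the power $g_N^l$ in the functions $e^{-\zeta\|x\|^2/2}$. Define $\hat g_{Nl}(s)$ by replacing each of these with the sample mean of $h_\zeta(Y_i/s)$. Accept $s$ if
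$$\hat g_{N1}(s)\le2\eta_N+[\pi_0\{\hat g_{N2}(s)+\eta_N\}_+]^{1/2}\qquad(1\le N\le N_2). \tag{5}$$
Let $\hat q$ be the empirical $1/10$-quantile of $\|Y_i\|^2/d$. Take $\hat s$ to be the smallest accepted value on the grid $s^2=(\hat q/2)(1+n^{-2})^j\le1100\hat q$, $j=0,1,\ldots$.

*Step 2: a pilot centre.* Compute a robust mean $\hat\theta_0$ by Lemma 3 of the Appendix, with contamination bound $(2\epsilon_0+1)/4$ and variance bound $4\hat s^2$. Replace every remaining observation $X$ by $(X-\hat\theta_0)/\hat s$.

*Step 3: nested subspaces.* For each observation draw an independent $Z'\sim N(0,I_d)$, and put $X^\pm=X\pm Z'$. Given a subspace $V$ and a $\{0,1\}$-valued function $\xi$, let $S(V,\xi)$ be the sample mean of
$$\xi(X^+)\,P_V\{X^-(X^-)^{T}-2I\}P_V,$$
regarded as an operator on $V$.

Let $k_j=\lfloor d/2^j\rfloor$ for $0\le j\le J$, where $k_J=1$. For $j<J$, let $p_j$ be proportional to $(k_j/d)^{1/4}+k_j^{-1/3}$ with $\sum p_j=1$, and put $\Delta_j=(k_j/p_j)^{1/2}$. Divide the batch in the proportions $p_j$. Starting from $V_0=\mathbb R^d$, set
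$$\xi_j(x)=1\{\|P_{V_j}x\|^2\le2k_j+T\Delta_j\}.$$
Compute $S(V_j,\xi_j)$ on the $j$th part of the batch, and let $V_{j+1}$ be the span of its $k_{j+1}$ leading eigenvectors.

*Step 4: the bulk of the directions.* Let $W_N$ be the largest $V_j$ of dimension at most $N^3$. Compute $S=S(\mathbb R^d,\prod_{j<J}\xi_j)$ and put
$$R_{N1}=8\max_{v\perp W_N,\ \|v\|=1}(v^{T}Sv+\bar\eta).$$
If $W_N=\mathbb R^d$, put $R_{N1}=0$.

*Step 5: a second reduction.* On $W_N$, expand $w_N(\kappa\|x\|^2)$ in the functions $e^{-\zeta\|x\|^2/2}$. Define $\hat M_N$ by replacing each of these with the sample mean of $H_\zeta(P_{W_N}X)$. Let $W_N'$ be the span of its $N$ leading eigenvectors, and put
$$R_{N2}=4\{\lambda_{N+1}(\hat M_N)+\eta_N\}.$$
If $\dim W_N\le N$, put $W_N'=W_N$ and $R_{N2}=0$.

*Step 6: the remaining directions.* Take orthonormal coordinates on $W_N'$. Let $\mathcal N$ consist of the vectors $y/\|y\|$, for integer points $y$ with $0<\|y\|^2\le4\dim W_N'$. For $v\in\mathcal N$, let $\hat\Phi_v(\omega)$ be the sample mean of $\exp(\mathrm i\omega v^{T}X+\omega^2/2)$. With $\omega_j=j/(K\sqrt N)$, put
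$$\hat a_v=\frac1{\sqrt N}\sum_{j=1}^{KN}\operatorname{Arg}\frac{\hat\Phi_v(\omega_j)}{\hat\Phi_v(\omega_{j-1})},\qquad R_{N3}=\frac{96}N\max_{v\in\mathcal N}\{1-|\hat\Phi_v(\sqrt N)|+\eta_N\}.$$
Let $\hat b_N$ minimize $\max_{v\in\mathcal N}|v^{T}x-\hat a_v|$ over $x\in W'_N$.

Finally, choose the $N$ that minimizes $R_N=R_{N1}+R_{N2}+R_{N3}$, and report
$$\hat C=\{x:\|x-\hat\theta_0-\hat s\hat b_N\|^2\le\hat s^2R_N\}. \tag{6}$$
If any step is undefined, report $\mathbb R^d$.

### 2.3 Connections

Several ingredients have precedents. Repeated halving of the dimension is due to Lai et al. (2016). Diakonikolas et al. (2025) combine reweighted second moments with a low-dimensional search to obtain a point estimator in model (1). Step 6 follows the Fourier approach of Jin and Cai (2007) and Kotekal and Gao (2025), and certification through the characteristic function is the method of Wang et al. (2026). Carpentier et al. (2021) apply Chebyshev polynomials to an empirical Laplace transform. The splitting $X^\pm$ is used by Rasines and Young (2023) and Leiner et al. (2025).

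Two features are specific to the present problem. The radial test (5) pools all coordinates to bound the noise level. The joint trimming in Step 4 lets the uncertainty about that level enter once, rather than once for each subspace.

## 3 Nonasymptotic Analysis

When $\sigma$ is unknown, we assume that
$$(1-\epsilon_0)^2>2/(d+2). \tag{7}$$
This holds for every $\epsilon_0<1/2$ if $d\ge6$, and for every $d$ if $\epsilon_0\le0.18$.

**Theorem 2.** *Let $n\ge Cd$ for a sufficiently large $C$, and assume (7) if $\sigma$ is unknown. For every $\epsilon\le\epsilon_0$ and every law in $\mathcal P(\epsilon)$, with probability at least $1-\alpha$, the ball (6) contains $\theta$ and*
$$(\operatorname{diam}\hat C)^2\lesssim\begin{cases}\sigma^2\rho(\epsilon),&\sigma\text{ known},\\ \sigma^2\{\rho(\epsilon)+\tau(\epsilon)\},&\sigma\text{ unknown}.\end{cases}$$

The additional term is the accuracy with which the variance can be certified. Define
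$$\hat t=\min_{N\le N_1}640\{\hat g_{N1}(\hat s)+\eta_N\}/D(N).$$

**Theorem 3.** *Under the conditions of Theorem 2 with $\sigma$ unknown, with probability at least $1-\alpha$ the interval $[\hat s^2,(1+\hat t)\hat s^2]$ contains $\sigma^2$ and has length at most $C\sigma^2\tau(\epsilon)$.*

None of the terms can be improved, even by a set designed for one value of $\epsilon$ and allowed unlimited computation.

**Theorem 4.** *Let $d\le n$ and $\epsilon\le\epsilon_0$. Then $r^*(\epsilon)^2\gtrsim\rho(\epsilon)$ if $\sigma$ is known, and $r^*(\epsilon)^2\gtrsim\rho(\epsilon)+\tau(\epsilon)$ if it is unknown. In the latter case there is a law in $\mathcal P(\epsilon)$ under which every honest interval for $\sigma^2$ has length at least $c\sigma^2\tau(\epsilon)$ with probability greater than $\alpha$.*

**Corollary 1.** *Under the conditions of Theorem 2,*
$$r^*(\epsilon)\asymp\Big(\frac dn\Big)^{1/4}+\Big(\frac\epsilon L\Big)^{1/2}+\Big\{\frac{\epsilon+n^{-1/2}}{L^2d\,(d\wedge L)}\Big\}^{1/4},$$
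*where the last term is present only when $\sigma$ is unknown. The ball (6) attains this rate for all $\epsilon\le\epsilon_0$ at once.*

**Remark 1.** The logarithm $L$ involves $n$, not $n/d$, in contrast with Huber's model. For example, with constant $\epsilon$ and $n\asymp d\log^2d$, the optimal diameter is of order $(\log d)^{-1/2}$ here and $(\log\log d)^{-1/2}$ there.

**Remark 2.** For clean data and unknown $\sigma$, the rate is $(d/n)^{1/4}+(nd^2)^{-1/8}$. It falls from $n^{-1/8}$ at $d=1$ to $n^{-3/16}$ at $d\asymp n^{1/4}$, and rises afterwards. The reason is that shifts can imitate extra noise only by acting in all coordinates, which shows in the norms of the observations. Since $\tau(\epsilon)\le(\epsilon+n^{-1/2}+d^{-1})/L$, ignorance of $\sigma$ costs nothing at any $\epsilon$ once $d\ge n^{1/3}$.

**Remark 3.** Whitening extends the results to a noise covariance known up to a scalar. We do not treat a fully unknown covariance, nor the upper bound for unknown $\sigma$ when $d\le5$ and (7) fails.

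## 4 Computation and Tuning

The tuning depends only on $\alpha$ and $\epsilon_0$. First, $c_0\le1$ is taken small enough for Lemma 5. Step 2 then satisfies $\|\hat\theta_0-\theta\|\le B\hat s$ with a constant $B=B(\epsilon_0)$. We set $\kappa=1/(2B^2+10)$, choose an integer $K>B/(1/2-\epsilon_0)$, and take $T$ large enough for (13) below. Last, $A\ge1$ is taken large enough that each step fails with probability at most $\alpha/6$. We have not tried to optimize these constants.

Step 1 evaluates $O(\log^2n)$ sample means at each of $O(n^2)$ grid points. Step 2 runs in polynomial time, and Steps 3–5 need $O(\log n)$ eigendecompositions. In Step 6, with $k=\dim W_N'\le N_1$,
$$|\mathcal N|\le e^{4k}\Big(\sum_{j\in\mathbb Z}e^{-j^2}\Big)^k\le e^{5k}\le n^{5/24},$$
and $\hat b_N$ solves a linear program with $2|\mathcal N|$ constraints. The total cost is polynomial in $n$ and $d$.

## Appendix A: Proofs

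### A.1 Auxiliary results

We use two inequalities of the Markov brothers (Natanson, 1964). Let $p$ be a polynomial of degree at most $N$.

First, $\sup_{[0,1]}|p'|\le2N^2\sup_{[0,1]}|p|$.

Second, if $|p|\le1$ on $[-1,1]$, each coefficient of $p$ is dominated in modulus by the corresponding one of the Chebyshev polynomial of degree $N$ or $N-1$. The coefficient of $x^j$ is thus at most $N^j/j!$ in modulus. If instead $|p|\le1$ on $[0,1]$, applying this to $p(x^2)$ gives the bound $(2N)^{2j}/(2j)!$. In that case the absolute coefficients sum to at most $e^{2N}$.

**Lemma 1.** *For $u\ge0$, we have $(1-u)_+\le w_N(u)\le(1+u/10)^{-1}$ and $|w_N''(u)|\le3$. In particular, $1/10\le-w_N'(0)\le1$.*

*Proof.* On $[0,1]$ we have $0\le F_N\le1=F_N(1)$. Markov's inequality, applied to $F_N-1/2$ and then to $F_N'$, gives $|F_N'|\le N^2$ and $|F_N''|\le2N^4$. Hence $|w_N'|\le1$ and $|w_N''|\le3$.

The upper bound is clear for $N=1$. For $N\ge2$ and $x=\cos^2\vartheta$,
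$$\frac x{F_N(x)}=\sin^2\vartheta\sum_{j=0}^{N-1}\csc^2\Big(\vartheta+\frac{j\pi}N\Big)\ge1+\frac{N^2(1-x)}{\pi^2},$$
since one of the angles with $j\ne0$ is within $\pi/N$ of a multiple of $\pi$. Divide by $x=e^{-u/N^2}$ and use $1/x-1\ge u/N^2$. ∎

**Lemma 2.** *(i) If $X\sim N(\mu,I_k)$ and $0<\zeta\le1/2$, then (4) holds, and*
$$Eh_\zeta(X)^2\le e^{2k\zeta^2},\qquad E\|H_\zeta(X)\|_F^2\lesssim e^{2k\zeta^2}(\zeta^{-2}+k^2).$$
*(ii) If $g\sim N(b,tI_k)$ with $t\ge0$, and $w$ is bounded, then, with independent chi-squared variables,*
$$E\{w(\|g\|^2)gg^{T}\}=t\,Ew(\|g\|^2+t\chi_2^2)\,I+Ew(\|g\|^2+t\chi_4^2)\,bb^{T}.$$

*Proof.* Multiply the $N(\mu,I)$ density by $(1+z)^{k/2}e^{-z\|x\|^2/2}$. Completing the square gives $\exp[-z\|\mu\|^2/\{2(1+z)\}]$ times the density of $N\{\mu/(1+z),I/(1+z)\}$. This proves (4).

For the second moments, use the same identity with $2z$ in place of $z$. The factor left over is $\{(1+z)^2/(1+2z)\}^{k/2}\le e^{2k\zeta^2}$. For the matrix, it multiplies a quantity at most $Ce^{-\zeta\|\mu\|^2/3}(\|\mu\|^4+k^2)\lesssim\zeta^{-2}+k^2$.

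Part (ii) is a classical identity; see Bock (1975). The same calculation verifies it for $w(u)=e^{-zu}$, $z>0$, and uniqueness of Laplace transforms gives the general case. ∎

**Lemma 3** (Hopkins et al., 2020; Zhu et al., 2022). *Suppose that a subset containing a fraction at least $1-\epsilon'>1/2$ of some given points has empirical covariance of norm at most $v$. Given $\epsilon'$ and $v$, a polynomial-time algorithm finds a point within $C(\epsilon')v^{1/2}$ of the mean of this subset.*

The lower bounds use the usual reduction to testing (Low, 1997).

**Lemma 4.** *Let $P_0$ be the law of a sample from a member of $\mathcal P(\epsilon_0)$. Let $\bar P$ be a finite mixture of such laws, whose target parameters are at distance at least $r$ from that of $P_0$. If $\chi^2(\bar P\,\|\,P_0)\le1/4$, every honest set has diameter at least $r$ with $P_0$-probability greater than $\alpha$.*

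*Proof.* The set contains one of the alternative parameters with $\bar P$-probability at least $1-\alpha$. The total variation distance is at most $1/4$. So under $P_0$ the set contains both an alternative parameter and the true one with probability at least $3/4-2\alpha>\alpha$. ∎

### A.2 Proof of Theorem 1

Put $\epsilon_1=\epsilon_0/4$, $M=2/\epsilon_1$ and $p=(M^{-1}-M^{-3})/6$. Let $G_0$ be the probability measure proportional to
$$\delta_1+(M^{-1}+2p)\delta_{-M}+p\,\delta_{2M}.$$
Its first and third moments vanish, and $G_0(\{1\})\ge1-\epsilon_1$.

For $v\in\{\pm d^{-1/2}\}^d$ and $x\sim G_0$, the law of $rxv+Z$ lies in $\mathcal P(\epsilon_0)$ with $\theta=rv$. Let $\bar P$ be the uniform mixture over $v$ of the corresponding sample laws, and let $P_0$ correspond to $N(0,I_d)$. Take $r^4=cd/n$ with $c$ small. Since $e^y\le1+y+y^2$ for $|y|\le1$,
$$1+\chi^2(\bar P\,\|\,P_0)=E_{v,v'}\{E_{x,x'}e^{r^2xx'v^{T}v'}\}^n\le Ee^{Cnr^4(v^{T}v')^2}\le(1-2Cc)^{-1/2}.$$
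The last step uses that $v^{T}v'$ is sub-Gaussian with variance proxy $1/d$. Now apply Lemma 4. ∎

### A.3 Proofs of Theorems 2 and 3

Since $n\ge C$, we may assume that $N_1\ge1$ and that $\eta_{N_2}\le Ae^6n^{-1/4}$ is smaller than any prescribed constant. The level $N_\epsilon=1\vee\lfloor c_0L/24\rfloor$ satisfies
$$N_\epsilon\le N_1,\qquad N_\epsilon\asymp L,\qquad \eta_{N_\epsilon}\lesssim e^{L/4}n^{-1/2}\lesssim(\epsilon+n^{-1/2})/L. \tag{8}$$
Write $t=\sigma^2/\hat s^2-1$. The following lemma, proved in Section A.4, contains Theorem 3.

**Lemma 5.** *If $\sigma$ is unknown, then with probability at least $1-\alpha/6$,*
$$0\le tD(N_1)\le1/2-\epsilon_0,\qquad t\le\hat t\lesssim\tau(\epsilon).$$

When $\sigma$ is known, $t=0$. Since $D(N)\ge\max(N,d^{1/2},d\wedge N^3)$, in either case
$$t\le d^{-1/2},\qquad t(d\wedge N^3)\le1,\qquad tN\le1/2-\epsilon_0\qquad(N\le N_1). \tag{9}$$

*Step 2.* With probability at least $1-\alpha/6$, the unshifted observations form a fraction at least $1-(2\epsilon_0+1)/4$ of the batch, their mean is within $\sigma$ of $\theta$, and their covariance has norm at most $2\sigma^2\le4\hat s^2$. By Lemma 3, $b=(\theta-\hat\theta_0)/\hat s$ then has norm at most a constant $B(\epsilon_0)$.

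Condition on the first two batches, on these events. A standardized observation can be represented as $\mu+Z$, with $Z\sim N(0,I_d)$ independent of $\mu$. There is an indicator $\iota$ of mean at most $\epsilon$ such that, given $\iota=0$, $\mu$ is distributed as $g\sim N(b,tI)$. Moreover $X^\pm=\mu+\sqrt2Z^\pm$, where $Z^+$ and $Z^-$ are standard normal and independent of each other and of $(\mu,\iota)$. Each later step is analysed conditionally on the earlier ones.

For $P=P_V$ and $\xi=\xi(X^+)$, define the outlier and inlier moments
$$O=E(\xi\iota\,P\mu\mu^{T}P),\qquad\Gamma=E\{\xi(1-\iota)P\mu\mu^{T}P\}.$$

**Lemma 6.** *Let $\dim V=k$, and suppose that $E(\xi\iota\|P\mu\|^4)\lesssim\Delta^2$. If $S(V,\xi)$ is computed from $m\ge k$ observations, then with probability at least $1-\delta$,*
$$\tfrac12O+\Gamma-\eta I\preceq S(V,\xi)\preceq\tfrac32O+\Gamma+\eta I,\qquad \eta=Cm^{-1/2}(\delta^{-1/2}\Delta+\delta^{-1}k^{1/2}). \tag{10}$$

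This lemma is also proved in Section A.4.

*Step 3.* The normalizing sum of the $p_j$ is at most 12. Hence $p_j\gtrsim(k_j/d)^{1/4}$ and $k_j^{1/2}\le\Delta_j\lesssim k_j^{2/3}$. The $j$th part of the batch has at least $cnp_j\ge k_j$ observations.

Let $\Psi_j(u)$ be the probability that $\xi_j(X^+)=1$ when $\|P_{V_j}\mu\|^2=u$. The exponential Markov inequality, with $z=1/\Delta_j$, gives
$$\Psi_j(u)\le e^{z(2k_j+T\Delta_j)/4}(1+z)^{-k_j/2}e^{-zu/8}\le e^{(1+T)/4}e^{-u/(8\Delta_j)}. \tag{11}$$
The second moment of $\|P_{V_j}X^+\|^2-2k_j$ gives
$$1-\Psi_j(u)\le(8k_j+8u+u^2)/(T\Delta_j)^2. \tag{12}$$
Let $u$ be either $\|P_{V_j}g\|^2$ or $\|P_{V_j}g\|^2+t\chi^2_4$. By (9), $Eu^2\le C(B)k_j$. So for $T$ large enough,
$$E\{1-\Psi_j(u)\}\le p_j/4. \tag{13}$$

Let $O_j$ and $\Gamma_j$ correspond to $(V_j,\xi_j)$. By (11), $\operatorname{tr}O_j\lesssim\epsilon\Delta_j$, and Lemma 6 applies with $\Delta=\Delta_j$. Take $\delta=\alpha p_j/6$. Then (10) holds for all $j$ with probability at least $1-\alpha/6$, with
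$$\eta^{(j)}\lesssim p_j^{-3/2}(k_j/n)^{1/2}\lesssim(d/n)^{1/2}(k_j/d)^{1/8}.$$
By Lemma 2(ii) and (13), $\Gamma_j=\beta_jI+\beta_j'P_{V_j}bb^{T}P_{V_j}$ with $\beta_j'\ge1/4$. For a unit vector $v\in V_j\ominus V_{j+1}$, (10) and Weyl's inequality give
$$\tfrac12v^{T}O_jv+\beta_j+\tfrac14(v^{T}b)^2-\eta^{(j)}\le\lambda_{k_{j+1}+1}\{S(V_j,\xi_j)\}\le\frac{3\operatorname{tr}O_j}{2k_{j+1}}+\beta_j+\eta^{(j)}.$$
The isotropic term $\beta_j$ cancels, leaving
$$v^{T}O_jv+(v^{T}b)^2\le q_j,\qquad q_j=C\{\epsilon k_j^{-1/3}+(d/n)^{1/2}(k_j/d)^{1/8}\}. \tag{14}$$

*Step 4.* There is nothing to prove if $W_N=\mathbb R^d$. Otherwise let $O$ and $\Gamma$ correspond to $\mathbb R^d$ and $\xi=\prod\xi_j$. Since $\xi\le\xi_0$ and $\Delta_0\lesssim d^{1/2}$, Lemma 6 gives (10) with $\eta=\bar\eta$, with probability at least $1-\alpha/6$.

Given $\iota=0$, the event $\xi=1$ has probability at least $3/4$ by (13), and the event $(v^{T}\mu)^2\ge(v^{T}b)^2$ has probability at least $1/2$. Thus $v^{T}\Gamma v\ge(v^{T}b)^2/8$ for every $v$.

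Now let $W_N=V_l$, and write a unit vector $v\perp W_N$ as $\sum_{j<l}v_j$ with $v_j\in V_j\ominus V_{j+1}$. As $\xi\le\xi_j$, we have $v_j^{T}Ov_j\le v_j^{T}O_jv_j$. The triangle inequality for the seminorm defined by $O+bb^{T}$, together with (14), yields
$$v^{T}Ov+(v^{T}b)^2\le\Big(\sum_{j<l}\|v_j\|q_j^{1/2}\Big)^2\le\sum_{j<l}q_j\lesssim\frac\epsilon N+\Big(\frac dn\Big)^{1/2}.$$
Here we used $k_j>N^3$ for $j<l$. Also $v^{T}\Gamma v\le(v^{T}b)^2+t$. The two sides of (10) now give
$$\|P_{W_N^\perp}b\|^2\le R_{N1}\lesssim\epsilon/N+(d/n)^{1/2}+t. \tag{15}$$

*Step 5.* Suppose that $N<k=\dim W_N\le d\wedge N^3$, and write $P=P_{W_N}$. By (4), $\hat M_N$ is unbiased for $M_N=E\{w_N(\kappa\|P\mu\|^2)P\mu\mu^{T}P\}$. The exponents involved are $\zeta=2j\kappa/N^2$ for $1\le j\le N$, so $2k\zeta^2\le N$ and $\zeta^{-1}\lesssim N^2$. The absolute coefficients sum to at most $e^{2N}$. Lemma 2(i) gives $E\|\hat M_N-M_N\|\lesssim e^{4N}n^{-1/2}$. By Markov's inequality, $\|\hat M_N-M_N\|\le\eta_N$ for all $N$ with probability at least $1-\alpha/6$.

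By Lemmas 1 and 2(ii), $M_N=O'+\beta I+\beta'Pbb^{T}P$, where $O'\succeq0$, $\operatorname{tr}O'\le10\epsilon/\kappa$ and $0\le\beta\le t$. By (9),
$$\beta'\ge\tfrac12\{1-\kappa(B^2+tk+4t)\}\ge\tfrac14.$$
For a unit vector $v\in W_N\ominus W_N'$, it follows that $(v^{T}b)^2/4\le\lambda_{N+1}(\hat M_N)+\eta_N$. Weyl's inequality gives $\lambda_{N+1}(M_N)\le t+\operatorname{tr}O'/N$. Therefore
$$\|P_{W_N\ominus W_N'}b\|^2\le R_{N2}\lesssim\epsilon/N+\eta_N+t. \tag{16}$$

*Step 6.* The statistic $\hat\Phi_v(\omega)$ is unbiased for $\Phi_v(\omega)=Ee^{\mathrm i\omega v^{T}\mu}$, and its summands have modulus at most $e^{N/2}$. By Hoeffding's inequality and $|\mathcal N|\le e^{5N}$, with probability at least $1-\alpha/6$ we have $|\hat\Phi_v(\omega_j)-\Phi_v(\omega_j)|\le\eta_N$ for all $v$, $j$ and $N$.

Put $a=v^{T}b$, $\epsilon'=E\iota$ and $c_1=1/2-\epsilon_0$. Then
$$|\Phi_v(\omega)-(1-\epsilon')e^{\mathrm i\omega a-t\omega^2/2}|\le\epsilon'. \tag{17}$$
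By (9), the number $e^{-\mathrm i\omega_ja}\hat\Phi_v(\omega_j)$ has real part at least $c_1$ and modulus at most 2. Its argument $\psi_j$ therefore satisfies $|\psi_j|\le(\pi-c_1)/2$, and $\psi_0=0$. Since $|a|(\omega_j-\omega_{j-1})\le B/K<c_1$, the $j$th summand defining $\hat a_v$ equals $a(\omega_j-\omega_{j-1})+\psi_j-\psi_{j-1}$. Hence $\hat a_v=a+\psi/\sqrt N$, where $\psi=\psi_{KN}$.

Project (17), at $\omega=\sqrt N$, on the direction of $\hat\Phi_v(\sqrt N)$ in the complex plane. This gives
$$|\hat\Phi_v(\sqrt N)|-\eta_N\le(1-\epsilon')\cos\psi+\epsilon'\le1-\psi^2/6.$$
Thus $|\hat a_v-v^{T}b|\le R_{N3}^{1/2}/4$ for all $v\in\mathcal N$. By the definition of $\hat b_N$, we get $|v^{T}(\hat b_N-b)|\le R_{N3}^{1/2}/2$.

For a unit vector $x\in W_N'$, rounding $(\dim W_N')^{1/2}x$ to the nearest integer point produces $v\in\mathcal N$ with $v^{T}x\ge1/2$. Also (17) implies $1-|\hat\Phi_v(\sqrt N)|\le2\epsilon+tN/2+\eta_N$. Consequently
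$$\|\hat b_N-P_{W_N'}b\|^2\le R_{N3}\lesssim\epsilon/N+\eta_N+t. \tag{18}$$

All six events hold together with probability at least $1-\alpha$. Adding (15), (16) and (18), we obtain for every $N\le N_1$
$$\|\hat b_N-b\|^2\le R_N\lesssim(d/n)^{1/2}+\epsilon/N+\eta_N+t.$$
The first inequality gives coverage. The second, at $N=N_\epsilon$, gives the diameter bound by (8), Lemma 5 and $\hat s\le\sigma$. ∎

### A.4 Proofs of Lemmas 5 and 6

*Proof of Lemma 5.* Write $Y=\nu+\sigma Z$, where $\mathrm{pr}(\nu\ne0)\le2\epsilon\wedge\pi_0$ and $\pi_0<3/4$. For $s\le\sigma$, put $t_s=\sigma^2/s^2-1$. Then $Y/s$ is distributed as $\nu_s+Z$, where $\nu_s=\nu/s+t_s^{1/2}Z'$. By (4), $\hat g_{Nl}(s)$ is unbiased for $g_{Nl}(s)=Eg_N(\nu_s)^l$.

We first control the errors uniformly in $s$. The exponents in $g_N^l$ satisfy $\zeta\le\{(d\wedge N)/d\}^{1/2}/2$, and the absolute coefficients sum to at most $e^{4N}$. For $s\le\sigma$, the ratio $h_\zeta(y/s)/h_\zeta(y/\sigma)$ is a nonincreasing function of $\|y\|$ with values in $[0,1]$. It is therefore an average of indicators $1\{\|y\|\le x\}$. Symmetrize, order the observations by norm, and apply Doob's inequality to the partial sums. With Lemma 2(i), this yields
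$$E\sup_{s\le\sigma}|\hat g_{Nl}(s)-g_{Nl}(s)|\lesssim e^{4N}n^{-1/2}\max_\zeta\{Eh_\zeta(Y/\sigma)^2\}^{1/2}\le e^{5N}n^{-1/2}.$$
So with probability at least $1-\alpha/12$, all these suprema are at most $\eta_N$.

A noncentral chi-squared variable dominates the central one stochastically, and $\mathrm{pr}(\chi_d^2\le d/1100)\le(e/1100)^{1/2}<1/20$. On the other hand, $\mathrm{pr}(\|Y\|^2\le2d\sigma^2)\ge1/8$. Hence $\sigma^2/1100\le\hat q\le2\sigma^2$ with probability at least $1-\alpha/12$. We work on both events.

The grid contains some $s\le\sigma$ with $t_s\le n^{-2}$. Use Lemma 1 on $\{\nu=0\}$ and the Cauchy–Schwarz inequality on $\{\nu\ne0\}$ to get
$$g_{N1}(s)\le t_sD(N)/8+\{\pi_0g_{N2}(s)\}^{1/2}.$$
As $t_sD(N)\le N/n\le\eta_N$, this $s$ is accepted. Hence $\hat s\le\sigma$.

From now on, evaluate all quantities at $\hat s$, and put $a_N=tD(N)/8$. Acceptance implies
$$g_{N1}\le3\eta_N+(2\eta_N)^{1/2}+(\pi_0g_{N2})^{1/2}. \tag{19}$$
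In particular $g_{N1}\le9/10$. Lemma 1 and stochastic domination then give
$$\frac1{10}\le1-g_{N1}\le E\Big(1+\frac{a_N\chi_d^2}{10d}\Big)^{-1}\le\frac1{20}+\frac{11000}{a_N}.$$
Thus $a_{N_2}$ is bounded by a universal constant. Since $D(N_1)\le c_0D(N_2)$, a small $c_0$ makes $a_N$ smaller than any prescribed constant for all $N\le N_1$. This proves the first claim.

Fix $N\le N_1$, and let $\beta=-w_N'(0)\ge1/10$. Given $\nu=0$, we have $g_N(\nu_{\hat s})=1-w_N(a_N\chi_d^2/d)$. By Lemma 1 and $E(\chi^2_d/d)^4\le105$, this is within $16a_N^2$ of $\beta a_N\chi_d^2/d$ in $L^2$. Therefore
$$g_{N1}\ge\beta a_N-16a_N^2-2\epsilon,\qquad g_{N2}^{1/2}\le\beta a_N(1+2/d)^{1/2}+16a_N^2+(2\epsilon)^{1/2}.$$
Substitution in (19) gives
$$\beta a_N[1-\{\pi_0(1+2/d)\}^{1/2}]\le32a_N^2+C(\epsilon+\eta_N)^{1/2}.$$
The bracket is positive by (7) and increases with the integer $d$, so it is bounded below in terms of $\epsilon_0$. For small $c_0$ the quadratic term is absorbed, and $a_N\lesssim(\epsilon+\eta_N)^{1/2}$.

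Finally, $\mathrm{pr}(\nu=0)\ge1/4$. When $a_N\le1/320$, it follows that
$$a_N/80\le(\beta a_N-16a_N^2)/4\le g_{N1}\le a_N+2\epsilon.$$
Hence $t\le\hat t\lesssim\min_{N\le N_1}(\epsilon+\eta_N)^{1/2}/D(N)$. Now use (8). ∎

*Proof of Lemma 6.* Write $\xi PX^-=U+G$, where $U=\xi\iota P\mu$ and $G=\xi P\{(1-\iota)\mu+\sqrt2Z^-\}$. Then $UG^{T}=\sqrt2\,U(PZ^-)^{T}$ and $E(GG^{T}-2\xi I)=\Gamma$.

The sample mean $\hat O$ of $UU^{T}$ satisfies $E\|\hat O-O\|_F^2\lesssim\Delta^2/m$. The linear marginals of $G$ have bounded sub-Gaussian norm. So the sample mean of $GG^{T}-2\xi I$ is within $C(k/m)^{1/2}$ of $\Gamma$ in expected spectral norm (Vershynin, 2012, Remark 5.40).

For the cross term, let $\mathbf U$ and $\mathbf Z$ be the $m\times k$ matrices with rows $U_i$ and $PZ_i^-$. Let $\Pi$ project onto the column space of $\mathbf U$. It has rank at most $k$ and is independent of $\mathbf Z$, so $E\|\Pi\mathbf Z\|^2\lesssim k$. For every unit vector $v$,
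$$\frac{2\sqrt2}m|v^{T}\mathbf U^{T}\mathbf Zv|\le\frac12v^{T}\hat Ov+\frac4m\|\Pi\mathbf Z\|^2.$$
Markov's inequality, applied to the three error terms, gives (10). ∎

### A.5 Proof of Theorem 4

A set that is honest for unknown $\sigma$ is honest for $\sigma=1$. In view of Theorem 1, it remains to obtain $\epsilon/L$ for known $\sigma$ and $\tau(\epsilon)$ for unknown $\sigma$. We use moment matching and Hermite expansions, as in Lepski et al. (1999) and Cai and Low (2011).

*The uncorrected alternative.* Write $\mu=(x,y)\in\mathbb R\times\mathbb R^k$ with $k=d-1$. Let $x_0\sim G_0$, as in Section A.2, and let $r>0$ be small.

- For known $\sigma$, we may take $d=1$, since coordinates of pure noise do not change the divergence. Let $G$ be the law of $rx_0$, and put $t=0$ and $q=2$.
- For unknown $\sigma$, put $t=(1-\epsilon_1)r^2Ex_0^2\asymp r^2$ and $q=4$. Under $G$, let $\mu=(rx_0,0)$ with probability $1-\epsilon_1$. Otherwise let $\mu=(0,y)$, with $y$ uniform on the sphere $\|y\|^2=tk/\epsilon_1$.

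In both cases $G$ has mass at least $1-\epsilon_0/2$ at $(r,0)$. Let $f$ be the density of $G*N\{0,(1-t)I\}$, and let $\phi$ be the standard normal density.

To a function $F$ with $F/\phi\in L^2(\phi)$, associate the linear functional $\Lambda$ that sends each monomial $\mu^\beta$ to $\int\mathrm{He}_\beta F$, where $\mathrm{He}_\beta$ is the monic Hermite polynomial. By Parseval's identity, $\int F^2/\phi$ is the sum over $j$ of $\Lambda\otimes\Lambda$ applied to $(\mu^{T}\mu')^j/j!$.

Suppose that $F$ is invariant under orthogonal maps of $y$, and put $\pi_{k,l}=E(\chi_k^2)^l$. Averaging over these maps removes odd powers of $y^{T}y'$, and replaces $(y^{T}y')^{2l}$ by $(2l-1)!!\,\|y\|^{2l}\|y'\|^{2l}/\pi_{k,l}$. Hence
$$\int\frac{F^2}\phi=\sum_{j,l\ge0}\frac{\Lambda(x^j\|y\|^{2l})^2}{j!\,2^l\,l!\,\pi_{k,l}}. \tag{20}$$
When $k=0$, only $l=0$ occurs, here and below. For $k\ge1$ we use
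$$\max\{k^l,(2l-1)!!\}\le\pi_{k,l}\le(2d)^l\,l!.$$

For $F=\nu*\phi$, the functional is integration against $\nu$. For $F=f$, it sends a polynomial $p$ to $Ep(\mu+\mathrm it^{1/2}Z)$, with $\mu\sim G$. Let $m_{jl}$ be its value at the polynomial $x^j(y^{T}y)^l$.

For known $\sigma$, we have $Ex=0$. For unknown $\sigma$,
$$Ex=Ex^3=E(x\|y\|^2)=0,\qquad Ex^2=t,\qquad E\|y\|^2=tk.$$
Thus $m_{jl}=0$ for $0<j+2l<q$. Since $|x|\lesssim r$ and $\|y\|^2\lesssim r^2k$, Gaussian moment bounds give
$$|m_{jl}|\le(Cr)^{j+2l}(j!)^{1/2}\pi_{k,l}. \tag{21}$$
For an integer $N\ge1$, put $\varsigma=rD(N)^{1/2}$. As $D(N)\ge d^{1/2}$,
$$\frac{m_{jl}^2}{j!\,2^l\,l!\,\pi_{k,l}}\le(C\varsigma)^{2(j+2l)}. \tag{22}$$

*Case (i): $n\epsilon^2\le1$.* Here $\epsilon/L\le(d/n)^{1/2}$, so only unknown $\sigma$ needs attention. Take $N=1$ and $\varsigma^8=c/n$. By (20) and (22), $n\chi^2(f\,\|\,\phi)\le Cc$. For small $c$, Lemma 4 applies with $t\asymp r^2\asymp n^{-1/4}d^{-1/2}\asymp\tau(\epsilon)$.

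*Case (ii): $n\epsilon^2>1$.* Take $N=\lceil L\rceil+3$ and $\varsigma^q=c\epsilon$. We spend the contamination allowed under the null on cancelling further moments. Put
$$U_1=N^{1/2}/4,\qquad U_2=\frac{dN^2}{16D(N)}=\frac{\{N(d\vee N)\}^{1/2}}{16}.$$
Consider polynomials of degree at most $N$. By Section A.1 and the Hahn–Banach and Riesz theorems, extraction of the coefficient of $x^j$ is represented by a signed measure $\nu_j'$ on $[-U_1,U_1]$. Likewise, extraction of the coefficient of $u^l$ is represented by a signed measure $\nu_l''$ on $[0,U_2]$. Their total variation norms satisfy
$$\|\nu_j'\|\le(4N^{1/2})^j/j!,\qquad\|\nu_l''\|\le\{64D(N)/d\}^l/(2l)!.$$

Define $\nu=\sum m_{jl}\,\nu_j'\otimes\nu_l''$, summing over $j,l\le N$ with $(j,l)\ne(0,0)$. Regard it as a measure on $\mathbb R^d$ by taking $y$ uniform on $\|y\|^2=u$. It has total mass zero. By (21) and $D(N)\ge N$,
$$\|\nu\|\le\sum_{j+2l\ge q}(C\varsigma)^{j+2l}\le C\varsigma^q\le\epsilon$$
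for small $c$. Its positive and negative parts $\nu_\pm$ therefore have a common mass $m\le\epsilon/2$. Set
$$f_0=\frac{\phi+\nu_+*\phi}{1+m},\qquad f_1=\frac{f+\nu_-*\phi}{1+m}.$$
Then $f_0\in\mathcal P(\epsilon)$, with $\theta=0$ and $\sigma=1$. Since $N(0,I)=N(0,tI)*N\{0,(1-t)I\}$, we also have $f_1\in\mathcal P(\epsilon_0)$, with $\theta=(r,0)$ and $\sigma^2=1-t$.

Apply (20) to $F=f-\phi-\nu*\phi$. The terms with $j,l\le N$ vanish. For the others, $|\Lambda(x^j\|y\|^{2l})|\le|m_{jl}|+\|\nu\|U_1^jU_2^l$ and $1\le e^{2(j+l)-2N}$. As $f_0\ge\phi/(1+m)$,
$$\chi^2(f_1\,\|\,f_0)\le2\sum_{j+2l>N}(C\varsigma)^{2(j+2l)}+2\|\nu\|^2e^{-2N}e^{e^2U_1^2}\sum_l\frac{(eU_2)^{2l}}{2^l\,l!\,\pi_{k,l}}.$$
Here $e^2U_1^2\le N/2$. The last sum equals 1 if $k=0$. Otherwise it is at most
$$\min\{e^{eU_2},\,e^{e^2U_2^2/(2k)}\}\le e^{N/2},$$
by the first bound when $d\le N$ and the second when $d>N$. For small $c$, the first sum is at most $C\varsigma^{2q}e^{-N}$. Hence
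$$n\chi^2(f_1\,\|\,f_0)\le Cn\varsigma^{2q}e^{-N}\le Cc^2n\epsilon^2e^{-L}\le Cc^2,$$
and Lemma 4 applies to the $n$-fold products.

The squared separation $r^2=\varsigma^2/D(N)$ is of order $\epsilon/L$ for known $\sigma$, and of order $\epsilon^{1/2}/D(L)\asymp\tau(\epsilon)$ for unknown $\sigma$. In both cases (i) and (ii), the two variances for unknown $\sigma$ differ by $t\asymp r^2$, which proves the statement about $\sigma^2$. ∎
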